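\documentclass[prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\kev}{\:\mathrm{keV}}
\newcommand{\pc}{\:\mathrm{pc}}
\newcommand{\mdeg}{m_{\textsc{deg}}}
\newcommand{\mfd}{m_{\textsc{fd}}}
\newcommand{\mnrp}{m_{\textsc{nrp}}}
\newcommand{\Meff}{M_{\rm eff}}
\newcommand{\V}{$\mathcal V$}

\begin{document}

\title{A lower bound on the mass of Dark Matter particles without the escape velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive two lower bounds on the maximal phase-space density of a Dark Matter (DM) halo, and from them lower bounds on the mass of fermionic DM. Neither uses an escape velocity or a Gaussian velocity distribution. The first needs the density and its logarithmic slope at one radius, and is optimal for isotropic distribution functions. For a published fit of the dwarf spheroidal Leo~II it gives $m>0.27$~keV at $2\sigma$, or $0.22$~keV with moderate radial anisotropy. The existing limits of this type are $0.13$--$0.19$~keV. The second bound holds for any velocity anisotropy and any structure of the unresolved centre. We apply it to spherical models of the million-solar-mass object found in the gravitational lens JVAS~B1938+666. If the envelope of this object is DM, then $m>0.30$~keV. If the whole object is DM, then $m>0.82$~keV from the Pauli principle alone, $m>0.98$~keV for thermal relics and $m>4.3$~keV for non-resonantly produced sterile neutrinos. An axis ratio of 2:1 weakens these limits by at most 11\%. The lensing limits are conditional, because the composition of the object is not yet known.
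\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The mass of the Dark Matter (DM) particle is unknown, and most limits on it depend on how DM was produced. An exception is the phase-space argument that goes back to Tremaine and Gunn~\cite{TG}. Light fermions cannot be packed into a small, slowly moving halo, so the existence of such halos bounds their mass from below.

Boyarsky, Ruchayskiy and Iakubovskyi~\cite{BRI} applied this argument to dwarf spheroidal galaxies (dSphs). They found $\mdeg>0.41\kev$ for any fermion, $\mfd>0.48\kev$ for relativistically decoupled thermal relics and $\mnrp>1.77\kev$ for non-resonantly produced (NRP) sterile neutrinos. They estimated the escape velocity of DM from the velocity dispersion of the stars. However, the stars may occupy a small part of a much larger halo~\cite{GS,DNV}, and the limits became weaker once this was allowed for.

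Di~Paolo, Nesti and Villante~\cite{DNV} obtained $\mdeg\gtrsim0.10\kev$ by limiting the halo mass through dynamical friction. Savchenko and Rudakovskyi~\cite{SR} obtained $0.19\kev$ ($2\sigma$) by fitting a family of cored halos to the classical dSphs; for other fits see~\cite{DU,DG}. Alvey et al.~\cite{Alvey} computed the escape velocity from a Jeans analysis and found $\mdeg>0.13\kev$ (95\%~CL). Assuming Gaussian DM velocities, they also found $\mfd>0.41\kev$ and $\mnrp>1.74\kev$. With the same assumption and the excess mass function, Bezrukov, Gorbunov and Koreshkova~\cite{BGK} reached $0.49\kev$ and $1.98\kev$. These are the best phase-space limits known to us that do not identify the velocities of DM with those of the stars.

Structure formation gives larger numbers: $5.7\kev$ for thermal relics~\cite{Irsic}, and limits at the keV scale for a primordial degenerate gas~\cite{Carena}. These depend on the state of DM in the early Universe, and we do not improve on them. The Pauli bound refers only to the observed halo, which is the reason for making it as strong as possible.

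In this paper we use the fact that a halo is in \emph{equilibrium}, which is more restrictive than being bound. A limited phase-space density then restricts how steeply the density can fall. It also implies a minimal pressure, which gravity has to contain. We turn each observation into an inequality. The first strengthens the Pauli bound from dSphs. The second requires only a mass profile, and can therefore be applied to an object detected by gravitational lensing~\cite{Powell,Vegetti}.

Section~\ref{sec:limits} reviews the existing estimates of the phase-space density. The two bounds are derived in Sections~\ref{sec:slope} and~\ref{sec:weight}. Section~\ref{sec:data} describes the data, Section~\ref{sec:results} gives the mass limits, and Section~\ref{sec:disc} discusses their uncertainties. Three technical steps are carried out in the Appendices.

\section{DM mass limits}
\label{sec:limits}

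Let $f(\mathbf x,\mathbf v)$ be the coarse-grained distribution function of DM, normalized by $\rho=\int f\,d^3v$, and suppose that $0\le f\le F$. The Pauli principle provides one value of $F$. For collisionless DM, Liouville's theorem allows one to use the maximum of the primordial distribution instead~\cite{TG,BRI}. For the three cases above,
\begin{equation}
F_{\textsc{deg}}=\frac{g\,m^4}{(2\pi\hbar)^3},\qquad
F_{\textsc{fd}}=\frac{g\,m^4}{2(2\pi\hbar)^3},\qquad
F_{\textsc{nrp}}=\frac{94\,\mathrm{eV}\;\Omega_{\textsc{dm}}h^2\,m^3}{(2\pi\hbar)^3}.
\label{eq:F}
\end{equation}
We take $g=2$ and $\Omega_{\textsc{dm}}h^2=0.12$.\footnote{Our $F_{\textsc{nrp}}$ corresponds to two states with occupation $\chi/(e^{p/T_\nu}+1)$ and $\Omega_{\textsc{dm}}h^2=\chi m/94\,$eV. It reproduces the table of~\cite{BRI} for the abundance used there. Ref.~\cite{BGK} uses about half this value, which would raise our limits on $\mnrp$ by $2^{1/3}$.} In units of $M_\odot$, pc and km/s one has $G=4.301\times10^{-3}$ and $F_{\textsc{deg}}=1.026\times10^{-3}(m/\mathrm{keV})^4$. A lower bound on $F$ gives three mass limits, related by
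\begin{equation}
\mfd=2^{1/4}\mdeg,\qquad \mnrp=5.618\kev\,(\mdeg/\mathrm{keV})^{4/3}.
\label{eq:convert}
\end{equation}

Define the local Fermi velocity by
\begin{equation}
\rho=\tfrac{4\pi}{3}Fv_F^3 .
\label{eq:vF}
\end{equation}
The maximal coarse-graining of~\cite{BRI,Alvey} is the statement that $v_F$ is below the escape velocity. For an isolated homogeneous ball of mass $M$ and radius $R$ it leads to the estimate~\cite{BRI}
\begin{equation}
F\ge\frac{9}{16\pi^2}\,\frac{M}{(2GMR)^{3/2}} .
\label{eq:old}
\end{equation}

We will use the ``bathtub principle''~\cite{LL}. Let $w(v)$ be a non-increasing function of the speed, and let $f_0$ equal $F$ for $v<v_F$ and zero otherwise. Then $(f-f_0)\,[w(v)-w(v_F)]\le0$ everywhere. Since $f$ and $f_0$ have the same density,
\begin{equation}
\int f\,w\,d^3v\le F\int_{v<v_F}w\,d^3v .
\label{eq:bath}
\end{equation}
The choice $w=-v^2$ bounds the pressure tensor $P_{ij}=\int f v_iv_j\,d^3v$ by $\mathrm{tr}\,P\ge\frac35\rho v_F^2$. A linear change of velocities with unit determinant makes $P$ proportional to the unit matrix and preserves $\rho$, $F$ and $\det P$. Therefore
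\begin{equation}
\tfrac13\,\mathrm{tr}\,P\ge(\det P)^{1/3}\ge\tfrac15\rho v_F^2 .
\label{eq:det}
\end{equation}
This is the usual degeneracy pressure, written for anisotropic velocities.

Eq.~(\ref{eq:det}) shows how much of the Gaussian estimate $F_G=\rho/[(2\pi)^{3/2}\sigma_r\sigma_t^2]$ of~\cite{Alvey,BGK} follows from the dispersions alone:
\begin{equation}
F\ge\frac{3}{4\pi}\left(\frac{2\pi}{5}\right)^{3/2}F_G=0.336\,F_G .
\label{eq:gauss}
\end{equation}
A degenerate gas gives equality, so $F_G$ itself is not a lower bound on $F$.

\section{Bound from the density slope}
\label{sec:slope}

Consider a stationary spherical halo with a potential $\Phi$ that is finite at the centre. Its distribution function $f(E,L)$ depends on the energy and angular momentum per unit mass, and we take it to vanish above some energy. The density is then bounded and continuous. We denote the DM mass inside $r$ by $M(r)$, the circular velocity by $v_c=(r\Phi')^{1/2}$, and the slope by $\gamma=-d\ln\rho/d\ln r$.

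The dependence of $f$ on $E$ is arbitrary. The dependence on $L$ is restricted by
\begin{equation}
0\le B(E,L)\equiv-\frac12\frac{\partial\ln f}{\partial\ln L}\le b,\qquad b\le\frac12 .
\label{eq:B}
\end{equation}
The case $b=0$ is an isotropic $f(E)$. An example with $b>0$ is $f=f_1(E)(1+L^2/L_0^2)^{-b}$, a form used for simulated halos~\cite{Wojtak}. Let $\eta$ be the angle between $\mathbf v$ and $\mathbf x$. Integration by parts in $\eta$ shows that the usual anisotropy parameter is $\beta=\langle Bv_r^2\rangle/\langle v_r^2\rangle$, so that $0\le\beta\le b$.

With $v=\sqrt{2(E-\Phi)}$, the density is
\begin{equation}
\rho(r)=\int d\Omega\int_{\Phi(r)}^\infty dE\;v\,f(E,\,rv\sin\eta).
\end{equation}
At fixed $E$ and $\eta$ we have $\partial\ln v/\partial\ln r=-v_c^2/v^2$ and $\partial\ln L/\partial\ln r=1-v_c^2/v^2$. The lower limit of integration does not contribute to the derivative, because $vf\le vF$ vanishes there. Hence
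\begin{equation}
\gamma\rho=\int d^3v\,f\left[\frac{v_c^2}{v^2}+2B\left(1-\frac{v_c^2}{v^2}\right)\right].
\label{eq:identity}
\end{equation}
The bracket is non-negative, so $\rho$ does not increase outwards. It is at most
\[
w(v)=v_c^2/v^2+2b\max(0,\,1-v_c^2/v^2),
\]
which is non-increasing in $v$ for $b\le1/2$. Put $x=v_c/v_F$. Then Eq.~(\ref{eq:bath}) gives
\begin{equation}
\gamma\le\Gamma_b(x)\equiv3x^2+2b\,(1-3x^2+2x^3)\qquad(x\le1),
\label{eq:slope}
\end{equation}
and $\gamma\le3x^2$ for $x>1$. In the isotropic case this reads
\begin{equation}
v_F\le v_c\sqrt{3/\gamma}\,.
\label{eq:iso}
\end{equation}
The escape velocity has thus been replaced by a \emph{local} quantity. Positivity of $f$ is known to bound the slope from below~\cite{AE,CM}. Eq.~(\ref{eq:slope}) is the corresponding bound from above, which follows from $f\le F$.

It remains to eliminate $v_c$, which depends on the unresolved interior. Suppose that at some radius $r$ the density is $\rho$ and the slope is at least $\gamma_0$, where $2b<\gamma_0<3$. We make two assumptions about radii $s<r$:
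\begin{enumerate}
\item[(i)] The baryon density is at most $\rho_*$. Since $M(s)\ge\frac{4\pi}3\rho s^3$, this gives $v_c^2(s)\le\tilde GM(s)/s$ with $\tilde G=G(1+\rho_*/\rho)$.
\item[(ii)] The slope does not exceed 6, so that $\rho(s)s^6\le\rho r^6$. This excludes a halo that has a sharp edge inside $r$.
\end{enumerate}

The function $\Gamma_b$ increases from $2b$ to 3 on $[0,1]$. Let $x_0$ be the root of $\Gamma_b(x_0)=\gamma_0$, and let $s\le r$ be the infimum of the radii at which $\gamma\ge\gamma_0$. By Eq.~(\ref{eq:slope}) and continuity, $x(s)\ge x_0$. In particular $s>0$, because $x$ vanishes at the centre. Inside $s$ the slope is below $\gamma_0$, so $M(s)\le4\pi\rho(s)s^3/(3-\gamma_0)$. It follows that
\begin{equation}
v_F^2(s)\le\frac{v_c^2(s)}{x_0^2}\le\frac{8\pi\tilde G\rho(s)s^2}{\lambda},\qquad \lambda=2(3-\gamma_0)\,x_0^2 .
\label{eq:lambdab}
\end{equation}
By Eq.~(\ref{eq:vF}), $F\ge\frac3{4\pi}(\lambda/8\pi\tilde G)^{3/2}[\rho(s)s^6]^{-1/2}$. Using (ii), we arrive at the first bound:
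\begin{equation}
\boxed{\;F\ge\frac{3\rho}{4\pi}\left[\frac{\lambda}{8\pi G(\rho+\rho_*)\,r^2}\right]^{3/2}.\;}
\label{eq:bound1}
\end{equation}
The mass and extent of the halo outside $r$ do not enter.

For $b=0$ the constant can be improved. Let $\theta(\xi)$ be the Lane--Emden function of index $3/2$, and let $\xi_0$ be the smallest root of $-\frac32\xi\theta'/\theta=\gamma_0$. We show in Appendix~\ref{app:LE} that Eq.~(\ref{eq:bound1}) holds with
\begin{equation}
\lambda=\xi_0^2\,\theta(\xi_0)^{1/2}.
\label{eq:lambda0}
\end{equation}
A degenerate sphere without baryons gives equality, so this value is \emph{optimal}.

The closest earlier result is that of Delos and White~\cite{DW}, who related $F$ to $\rho r^6$ for isotropic power-law cusps. Eq.~(\ref{eq:bound1}) does not require a power law or isotropy.

\section{Bound from the weight of the outer layers}
\label{sec:weight}

If the outer mass profile is known, the restriction on anisotropy can be dropped. The use of a minimal pressure in the equation of equilibrium goes back at least to Madsen and Epstein~\cite{ME}. Here we leave both the anisotropy and the interior profile free.

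Let $M_t(r)$ be the total mass inside $r$, including baryons and a possible black hole. Let $P_r$ and $P_t$ be the radial and one-dimensional tangential pressures of DM. A stationary spherical halo obeys the Jeans equation
\begin{equation}
\frac{d}{dr}\left(r^2P_r\right)=2rP_t-GM_t\,\rho .
\label{eq:jeans}
\end{equation}
It also holds for a dilute gas of self-interacting particles, since collisions conserve momentum. We assume that the kinetic energy in any bounded region is finite and that $r^2P_r\to0$ at infinity. The latter is true if the velocities at large radii are bounded and $\rho$ falls faster than $r^{-2}$.

Choose any radius $r_0$. Let $M_0$ be the DM mass and $M_b$ the remaining mass inside it. Since $P_t\ge0$, integration of Eq.~(\ref{eq:jeans}) from $r_0$ to infinity gives
\begin{equation}
4\pi r_0^2P_r(r_0)\le G\,I,\qquad I\equiv\int_{r_0}^\infty\frac{M_t\,dM}{r^2}.
\label{eq:I}
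\end{equation}
The quantity $GI$ is the weight of the DM outside $r_0$. Next, multiply Eq.~(\ref{eq:jeans}) by $4\pi r$ and integrate from $0$ to $r_0$:
\begin{equation}
\int_{r<r_0}\mathrm{tr}\,P\,d^3x=4\pi r_0^3P_r(r_0)+\int_0^{r_0}\frac{GM_t\,dM}{r}.
\label{eq:virial}
\end{equation}

Let $\bar\rho=3M_0/4\pi r_0^3$, and let $v_0$ be the Fermi velocity at this density. Let $n$ be the volume average of $(\rho/\bar\rho)^{5/3}$ inside $r_0$; by convexity, $n\ge1$. By Eq.~(\ref{eq:det}), the left-hand side of Eq.~(\ref{eq:virial}) is at least $\frac35M_0v_0^2\,n$. We show in Appendix~\ref{app:W} that for every interior profile
\begin{equation}
\int_0^{r_0}\frac{GM_t\,dM}{r}\le n\,\frac{GM_0}{r_0}\left(\frac{M_0}{\sqrt2}+6^{2/5}M_b\right).
\label{eq:W}
\end{equation}
Insert Eqs.~(\ref{eq:I}) and~(\ref{eq:W}) into Eq.~(\ref{eq:virial}), divide by $nM_0$, and use $n\ge1$ in the surface term. The result is $\frac35v_0^2\le G\Meff/r_0$, which is the second bound:
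\begin{equation}
\boxed{\;F\ge\frac{9}{16\pi^2}\,\frac{M_0}{\left(\frac53G\Meff\,r_0\right)^{3/2}},\qquad
\Meff=\frac{M_0}{\sqrt2}+6^{2/5}M_b+\frac{r_0^2I}{M_0}.\;}
\label{eq:bound2}
\end{equation}
Numerically,
\begin{equation}
\mdeg\ge3.093\kev\left(\frac{M_0}{10^6M_\odot}\right)^{1/4}\left(\frac{\Meff}{10^6M_\odot}\,\frac{r_0}{1\pc}\right)^{-3/8}.
\label{eq:num}
\end{equation}
Appendix~\ref{app:shape} extends this bound to ellipsoidal halos.

For a pure DM object contained in a radius $R$, Eq.~(\ref{eq:bound2}) has the form of Eq.~(\ref{eq:old}) with the factor 2 replaced by $5/(3\sqrt2)=1.179$. The limit on $\mdeg$ is therefore 22\% stronger, although homogeneity is no longer assumed. A degenerate sphere has $v_0^2=0.816\,GM/R$, so no bound of this form can be more than 15\% stronger than ours.

\section{Analysis of measured values}
\label{sec:data}

We use published fits only. A ``$2\sigma$'' limit below is obtained by moving all fitted parameters at once, each by twice its quoted error, in the direction that weakens the limit. For the two inputs of Eq.~(\ref{eq:bound1}) this gives at least 95\% confidence if the errors are Gaussian.

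\subsection{Dwarf spheroidal galaxies}

Read, Walker and Steger~\cite{RWS} give $\rho$ and $\gamma$ at $r=150\pc$ for the eight classical dSphs. They use a free-form mass profile and marginalize over the anisotropy of the stars. The analysis of~\cite{Alvey} is based on the same method and data. Table~\ref{tab:dsph} lists the three most restrictive galaxies. For $\rho_*$ we take the central density of a Plummer sphere, with the stellar mass and the smaller of the two half-light radii listed in~\cite{RWS}.

\begin{table}[t]
\begin{tabular}{l|c|c|c|c|c|c|c|c}
\hline
dSph & $\rho$ & $\gamma$ & $\rho_*$ & $\gamma_0$ & $\lambda$ & \multicolumn{3}{c}{$\mdeg$ [keV]}\\
 & $M_\odot/\mathrm{pc}^3$ & & $M_\odot/\mathrm{pc}^3$ & $2\sigma$ & $2\sigma$, $b=0$ & central, $b=0$ & $2\sigma$, $b=0$ & $2\sigma$, $b=0.2$\\
\hline
Leo~II & $0.184^{+0.017}_{-0.016}$ & $1.50^{+0.31}_{-0.35}$ & 0.032 & 0.80 & 1.358 & 0.32 & 0.27 & 0.22\\
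Carina & $0.116^{+0.020}_{-0.022}$ & $1.23^{+0.35}_{-0.39}$ & 0.006 & 0.45 & 0.821 & 0.34 & 0.24 & 0.12\\
Draco & $0.236\pm0.029$ & $0.95\pm0.25$ & 0.009 & 0.45 & 0.821 & 0.29 & 0.22 & 0.11\\
\hline
\end{tabular}
\caption{Densities and slopes at $150\pc$ from~\cite{RWS}, and lower limits from Eq.~(\ref{eq:bound1}), rounded down. We use Eq.~(\ref{eq:lambda0}) for $b=0$ and Eq.~(\ref{eq:lambdab}) for $b=0.2$.}
\label{tab:dsph}
\end{table}

\subsection{The perturber of JVAS B1938+666}

Powell et al.~\cite{Powell} detected an object of about $10^6M_\odot$, called \V, through its effect on a lensed radio arc. No luminous counterpart is known. Vegetti et al.~\cite{Vegetti} compared 23 mass models for it. The models that fit well agree closely on the projected mass within $90\pc$, and most of them also agree within $20\pc$. The data further prefer a drop of the surface density beyond about $100\pc$.

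We use four models from their Table~1, all at the redshift of the main lens (Table~\ref{tab:lens}). The best fit is a point mass $M_p$ inside an envelope of mass $M_e$, radius $R$ and uniform surface density (UD+PM).\footnote{The tabulated $M_e$ excludes the point mass: $0.425+1.76\,(90/139)^2=1.16$ reproduces the tabulated mass within $90\pc$.} The authors regard its sharp edge as implausible. Their best plausible model has a Plummer envelope of scale $R$ (PLU+PM). We add two models without a point mass: a power law $\rho\propto r^{-\alpha}$ (PL) and a pseudo-Jaffe profile with truncation radius $R$ (PJ).

\begin{table}[t]
\begin{tabular}{l|c|l}
\hline
Model & $\Delta\ln\mathcal E$ & Parameters (masses in $10^6M_\odot$, lengths in pc)\\
\hline
UD+PM & $0$ & $M_e=1.76\pm0.10$,\quad $M_p=0.425\pm0.021$,\quad $R=139\pm4$\\
PLU+PM & $-17$ & $M_e=2.63\pm0.25$,\quad $M_p=0.380\pm0.026$,\quad $R=136\pm10$\\
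PL & $-38$ & $M_{90}=1.182\pm0.033$,\quad $\alpha=2.330\pm0.032$\\
PJ & $-39$ & $M_e=2.85\pm0.27$,\quad $R=151\pm19$\\
\hline
\end{tabular}
\caption{Models of \V\ and their relative log-evidences, from~\cite{Vegetti}. $M_{90}$ is the projected mass within $90\pc$.}
\label{tab:lens}
\end{table}

We consider two hypotheses. They correspond to the two interpretations studied in~\cite{ZY}: a core-collapsed halo of self-interacting DM, and a stripped halo around a black hole.

\emph{Case A: the whole object is DM.} We take $M_b=0$ and $r_0=20\pc$. The spherical deprojection at $r\ge r_0$ depends only on the projected mass at radii of $r_0$ and larger. The behaviour of a model inside $20\pc$ is therefore irrelevant, and the point mass simply stands for unresolved matter. The deprojected masses and the integrals~(\ref{eq:I}) are
\begin{align}
\text{UD+PM:}\quad&M=M_p+\tfrac2\pi M_e(\varphi-\sin\varphi\cos\varphi),\quad \sin\varphi=\tfrac rR,
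&I&\le\frac{2M_e}{R^2}\left[M_p+\left(\tfrac12-\tfrac2{\pi^2}\right)M_e\right],\\
\text{PLU+PM:}\quad&M=M_p+M_e\,r^3(r^2+R^2)^{-3/2},
&I&\le\frac{M_e}{R^2}\left(2M_p+\tfrac14M_e\right),\\
\text{PL:}\quad&M=\frac{2\,\Gamma(\frac\alpha2)}{\sqrt\pi\,\Gamma(\frac{\alpha-1}2)}\,M_{90}\left(\frac r{90\pc}\right)^{3-\alpha},
&I&=\frac{3-\alpha}{2\alpha-4}\,\frac{M_0^2}{r_0^2},\\
\text{PJ:}\quad&M=\tfrac2\pi M_e\,\varphi,\quad\tan\varphi=\tfrac rR,
&I&=\frac{4M_e^2}{\pi^2R^2}\,j\bigl(\varphi(r_0)\bigr),
\end{align}
where $j(\varphi)=\varphi\cot\varphi-\ln\sin\varphi+\varphi^2/2-\pi^2/8$. In the first two lines we have extended the integral over the whole envelope, which weakens the limit.

\emph{Case B: only the envelope is DM.} The point mass is then a black hole or a star cluster, so $M_b=M_p$. We take $r_0=R$. For UD+PM one has $M_0=M_e$ and $I=0$. For PLU+PM,
\begin{equation}
M_0=2^{-3/2}M_e,\qquad I=\frac{M_e}{R^2}\left[\left(2-5\cdot2^{-3/2}\right)M_p+\tfrac18M_e\right].
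\end{equation}

\section{Results}
\label{sec:results}

The limits from dSphs are in the last three columns of Table~\ref{tab:dsph}. For Leo~II the $2\sigma$ inputs are $\rho=0.218$ and $\gamma_0=0.80$. Eq.~(\ref{eq:bound1}) gives $F\ge5.48\times10^{-6}$ for isotropic DM, that is
\begin{equation}
\mdeg>0.27\kev\qquad(\text{Leo~II, isotropic}).
\label{eq:res1}
\end{equation}
This is twice the limit of~\cite{Alvey} and 1.4 times that of~\cite{SR}. Carina and Draco each exceed both earlier limits as well. For $b=0.2$, Leo~II has $x_0=0.432$ and $\lambda=0.820$, which gives $0.22\kev$. The limit falls to $0.19\kev$ at $b=0.3$.

Eq.~(\ref{eq:gauss}) provides a check with a different treatment of anisotropy. The Gaussian limit $\mfd>0.41\kev$ of~\cite{Alvey} uses DM dispersions computed with a prior on $\beta(r)$ taken from simulations. With that prior, but with no assumption on the shape of the velocity distribution, it implies
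\begin{equation}
\mdeg>(0.336/2)^{1/4}\times0.41\kev=0.26\kev ,
\end{equation}
close to Eq.~(\ref{eq:res1}).

\begin{table}[t]
\begin{tabular}{c|l|c|c|c|c|l|c|c|c}
\hline
 & & \multicolumn{4}{c|}{Central values} & \multicolumn{4}{c}{$2\sigma$}\\
Case & Model & $M_0$ & $r_0^2I/M_0$ & $\Meff$ & $\mdeg$ & Parameters & $\mdeg$ & $\mfd$ & $\mnrp$\\
\hline
A & UD+PM & 0.427 & 0.162 & 0.464 & 1.08 & 1.96, 0.383, 131 & 1.02 & 1.22 & 5.8\\
A & PLU+PM & 0.388 & 0.208 & 0.482 & 1.04 & 3.13, 0.328, 116 & 0.91 & 1.08 & 4.9\\
A & PL & 0.333 & 0.338 & 0.574 & 0.94 & 1.248, 2.266 & 0.88 & 1.05 & 4.7\\
A & PJ & 0.239 & 0.435 & 0.604 & 0.84 & 3.39, 189 & 0.82 & 0.98 & 4.3\\
\hline
B & UD+PM & 1.760 & 0 & 2.115 & 0.42 & 1.56, 0.467, 147 & 0.40 & 0.48 & 1.6\\
B & PLU+PM & 0.930 & 1.179 & 2.615 & 0.33 & 2.13, 0.432, 156 & 0.30 & 0.36 & 1.1\\
\hline
\end{tabular}
\caption{Lower limits from \V, in keV and rounded down, from Eqs.~(\ref{eq:num}) and~(\ref{eq:convert}). Halo masses are in $10^6M_\odot$. The shifted parameters are listed in the order of Table~\ref{tab:lens}.}
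\label{tab:res}
\end{table}

The limits from \V\ are in Table~\ref{tab:res}. The four lens models are very different, yet in case A their limits on $\mdeg$ all lie between $0.82$ and $1.02\kev$. As the summary value we take the \emph{weakest} one. If the whole object is DM,
\begin{equation}
\mdeg>0.82\kev,\qquad\mfd>0.98\kev,\qquad\mnrp>4.3\kev .
\label{eq:res2}
\end{equation}
If only the envelope is DM,
\begin{equation}
\mdeg>0.30\kev .
\label{eq:res3}
\end{equation}
Both results hold for any velocity distribution. The Pauli limit in Eq.~(\ref{eq:res2}) is four times that of~\cite{SR} and six times that of~\cite{Alvey}. The other two limits are about twice those of~\cite{BGK} and do not assume Gaussian velocities. All three are at least twice the values of~\cite{BRI} quoted in the Introduction.

\section{Discussion}
\label{sec:disc}

We have shown that equilibrium bounds the phase-space density of a halo from below without reference to the escape velocity. Inequalities~(\ref{eq:bound1}) and~(\ref{eq:bound2}) follow from the stated assumptions without approximation. The numerical limits also inherit the uncertainties of the published fits.

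For dSphs the main uncertainty is the slope. Ref.~\cite{RWS} warns that its inferred $\gamma$, unlike $\rho$, depends on the priors. The limit scales only as about $\gamma_0^{3/8}$: for Leo~II, $\gamma_0=0.45$ is three standard deviations below the central value and still gives $0.22\kev$. If the slopes proved compatible with zero, Eq.~(\ref{eq:bound1}) would give nothing. This bound also needs condition~(\ref{eq:B}), which the Pauli limit of~\cite{Alvey} does not. From dSphs we improve only the Pauli limit. The corresponding values $\mfd>0.32\kev$ and $\mnrp>0.98\kev$ are below those obtained with Gaussian velocities in~\cite{Alvey,BGK}.

For \V\ the main uncertainty is its composition. It may be an ultracompact stellar system~\cite{Vegetti}, in which case it gives no limit. If DM makes up a constant fraction $\epsilon$ of the density, one replaces $M$ by $\epsilon M$ and $G$ by $G/\epsilon$ in case A, and finds $\mdeg>0.82\,\epsilon^{1/4}\kev$. We have treated \V\ as an isolated object in equilibrium at the redshift of the lens. We have also relied on parametric models between and beyond the best measured radii. Ref.~\cite{Vegetti} argues that collisionless DM is unlikely to form such an object at all. For this reason the Pauli limit, which allows collisions, is the most relevant of the three in Eq.~(\ref{eq:res2}).

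As usual, we have assumed a single species of DM, with gravity as the only long-range force. Limits of this kind can be evaded by a large number of species~\cite{DDM} or by a new attractive force~\cite{Barir}.

Two observations would be the most useful next steps. Deep imaging of \V\ could decide whether Eqs.~(\ref{eq:res2}) and~(\ref{eq:res3}) apply. A slope measured in an ultra-faint dSph would strengthen Eq.~(\ref{eq:res1}), because at fixed slope the limit scales as $\rho^{-1/8}r^{-3/4}$.

\appendix

\section{Influence of ellipsoidal shapes}
\label{app:shape}

Let the DM density depend only on $s=|A\mathbf x|$, where $A$ is a constant matrix with $\det A=1$. The surface $s=\mathrm{const}$ is an ellipsoid of volume $\frac{4\pi}3s^3$. Define $\psi=s^2/2$ for $s\le r_0$ and $\psi=r_0s-r_0^2/2$ for $s>r_0$. This is a convex function of $\mathbf x$ with a bounded, continuous gradient.

Multiply the equilibrium equation $\partial_jP_{ij}=-\rho\,\partial_i\Phi$ by $\partial_i\psi$ and integrate. If $s^2P\to0$ at infinity,
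\begin{equation}
\int P_{ij}\,\partial_i\partial_j\psi\,d^3x=\int\rho\,\nabla\psi\cdot\nabla\Phi\,d^3x .
\label{eq:convex}
\end{equation}
Outside $r_0$ the integrand on the left is non-negative. Inside, Eq.~(\ref{eq:det}) and the inequality of arithmetic and geometric means give
\[
\mathrm{tr}(PA^TA)\ge3(\det P)^{1/3}\ge\tfrac35\rho v_F^2 .
\]
This pairing of a positive tensor with a convex function is borrowed from Serre~\cite{Serre}.

On the right of Eq.~(\ref{eq:convex}), $\nabla\psi=\psi'(s)|\nabla s|\,\mathbf n$ and $d^3x=ds\,dS/|\nabla s|$. By Gauss's theorem this side equals
\begin{equation}
\int ds\,\rho\,\psi'\oint\nabla\Phi\cdot\mathbf n\,dS=4\pi G\int ds\,\rho\,\psi'M_t(s)=\int_0^{r_0}\frac{GM_t\,dM}{s}+Gr_0I .
\end{equation}
These are the terms found in Section~\ref{sec:weight}. Hence Eq.~(\ref{eq:bound2}) holds unchanged, with all masses measured inside ellipsoids and with $s$ as the radius.

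An ellipsoid that looks circular along the $z$ axis is the image of a sphere under a map $z\to qz+c_1x+c_2y$. Here $q$ is at most the ratio of its longest axis to its shortest. If the density is divided by $q$, this map preserves the projected mass. It multiplies all radii $s$ by $q^{1/3}$ and leaves $M_0$ and $\Meff$ unchanged. The bound on $F$ is therefore multiplied by $q^{-1/2}$. For $q=2$ the limits on $\mdeg$ and $\mfd$ fall by 8\%, and that on $\mnrp$ by 11\%.

\section{Comparison with the degenerate sphere}
\label{app:LE}

Here we prove Eq.~(\ref{eq:lambda0}). The degenerate sphere is commonly taken to be the most compact fermionic halo~\cite{DU,DNV}. We need a version of this statement that involves only radii $s\le r$. The argument resembles the mass comparison used for aggregation--diffusion equations~\cite{KY}.

Put $u=v_F^2/2\propto\rho^{2/3}$. Eq.~(\ref{eq:iso}) and assumption (i) give
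\begin{equation}
-u'(s)\le\tilde GM(s)/s^2\qquad(s\le r).
\label{eq:sub}
\end{equation}
Equality holds inside the degenerate spheres~\cite{Chandra}
\begin{equation}
\rho_a(s)=\frac{C}{a^6}\,\theta^{3/2}(s/a),\qquad M_a(s)=\frac{4\pi C}{a^3}\,\mu(s/a),\qquad C=\frac{(3/4\pi F)^2}{(8\pi\tilde G)^3}.
\end{equation}
Here $(\xi^2\theta')'=-\xi^2\theta^{3/2}$, $\theta(0)=1$ and $\mu=-\xi^2\theta'$. Beyond the first zero $\xi_1=3.654$ of $\theta$ we set $\rho_a=0$ and $\mu=\mu(\xi_1)=2.714$.

At fixed $s$, the mass $M_a(s)$ decreases strictly from $\infty$ to $0$ as $a$ grows. The equation $M_{a(s)}(s)=M(s)$ therefore defines a continuous function $a(s)$. It extends continuously to $s=0$, where the central densities are matched.

We claim that $a(s)$ does not increase. Fix $s_2\le r$, and let $a_*$ be the minimum of $a$ on $[0,s_2]$. Then $M\le M_{a_*}$ on this interval. Suppose the minimum is attained at $s_1<s_2$. Either $s_1=0$, or the two mass curves are tangent at $s_1$. In both cases $\rho(s_1)=\rho_{a_*}(s_1)$. For $s_1<s\le s_2$ inside the sphere, Eq.~(\ref{eq:sub}) gives
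\begin{equation}
u(s)\ge u(s_1)-\int_{s_1}^s\frac{\tilde GM_{a_*}(t)}{t^2}\,dt=u_{a_*}(s).
\end{equation}
Thus $\rho\ge\rho_{a_*}$ on all of $[s_1,s_2]$, and $M(s_2)\ge M_{a_*}(s_2)$. So $a(s_2)=a_*$, which proves the claim.

It follows that $M\le M_{a(s)}$ on $[0,s]$, with equality at $s$. Comparing derivatives at $s$,
\begin{equation}
\rho(s)\ge\rho_{a(s)}(s).
\label{eq:rhoa}
\end{equation}
Let $\xi(s)=s/a(s)$. If $\xi(r)<\xi_1$, then Eqs.~(\ref{eq:iso}) and~(\ref{eq:rhoa}) give
\begin{equation}
\gamma_0\le\frac{3\tilde GM(r)}{2r\,u(r)}\le\frac{3\tilde GM_{a(r)}(r)}{2r\,u_{a(r)}(r)}=-\frac32\,\frac{\xi\theta'}{\theta}\bigg|_{\xi(r)} ,
\end{equation}
so $\xi(r)\ge\xi_0$. If $\xi(r)\ge\xi_1$, the same conclusion is immediate. Since $\xi(0)=0$, there is a radius $s\le r$ with $\xi(s)=\xi_0$. By assumption (ii) and Eq.~(\ref{eq:rhoa}),
\begin{equation}
\rho r^6\ge\rho(s)s^6\ge C\,\xi_0^6\,\theta(\xi_0)^{3/2}=C\lambda^3 .
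\end{equation}
Solving for $F$ gives Eq.~(\ref{eq:bound1}).

The values of $\lambda$ in Table~\ref{tab:dsph} can be checked with the series
\[
\theta=1-\frac{\xi^2}6+\frac{\xi^4}{80}-\frac{\xi^6}{1440}+\frac{\xi^8}{31104}-\frac{19\,\xi^{10}}{14256000}+\dots
\]
For $\gamma_0=0.80$ one finds $\xi_0^2=1.5486$ and $\theta=0.7695$. For $\gamma_0=0.45$ one finds $\xi_0^2=0.8849$ and $\theta=0.8618$.

\section{Gravitational energy of the unresolved centre}
\label{app:W}

Here we prove Eq.~(\ref{eq:W}). Introduce $y=(r/r_0)^3$, $\varrho=\rho/\bar\rho$, $\nu=M/M_0=\int_0^y\varrho\,dy$ and $p=\nu/y$. All integrals below run from 0 to 1, and $n=\int\varrho^{5/3}dy$. Since $M_t\le M+M_b$,
\begin{equation}
\int_0^{r_0}\frac{GM_t\,dM}{r}\le\frac{GM_0}{r_0}\left(M_0\int\nu\,y^{-1/3}d\nu+M_b\int\varrho\,y^{-1/3}dy\right).
\label{eq:split}
\end{equation}
By H\"older's inequality, the last integral is at most
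\[
n^{3/5}\left(\int y^{-5/6}dy\right)^{2/5}=6^{2/5}n^{3/5}\le6^{2/5}n .
\]
For the other one, the Cauchy--Schwarz inequality gives
\begin{equation}
\int\nu\,y^{-1/3}d\nu=\int\nu^{2/3}p^{1/3}d\nu\le\left(\tfrac37J\right)^{1/2},\qquad J=\int\varrho\,p^{2/3}dy .
\end{equation}
Integration by parts gives $J=\frac35+\frac25\int p^{5/3}dy$. The boundary term at $y=0$ vanishes because $\nu^{5/3}y^{-2/3}\le\int_0^y\varrho^{5/3}dy$. The integral of $p^{5/3}$ is finite by Hardy's inequality, since finite kinetic energy implies finite $n$.

The weighted inequality of arithmetic and geometric means gives
\[
\varrho\,p^{2/3}\le\tfrac35\left(\tfrac32\right)^{2/3}\varrho^{5/3}+\tfrac25\cdot\tfrac23\,p^{5/3}.
\]
After integration this becomes $J\le\frac35(\frac32)^{2/3}n+\frac23(J-\frac35)$. Hence
\begin{equation}
J\le2.36\,n-1.2\le\tfrac76\,n^2 ,
\end{equation}
where the last step holds for all $n$ because $2.36^2<4\cdot1.2\cdot\frac76$. The first integral in Eq.~(\ref{eq:split}) is therefore at most $n/\sqrt2$, which completes the proof.

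\end{document}
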